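# Exit-time moments and the first Dirichlet eigenvalue: a short proof using a gamma waiting time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Mariano and Wang proved sharp bounds for $\lambda(D)^p\sup_x\mathbb E_x[\tau_D^p]$, where $\tau_D$ is the Brownian exit time from a domain $D\subset\mathbb R^d$ and $\lambda(D)$ is the bottom of its Dirichlet spectrum. We give a short, self-contained proof of their theorem. The main observation is that Brownian motion at an independent gamma time has density proportional to $e^{-2a|y|}$, and that from this initial law the survival probability is controlled by a single energy inequality. The same inequality shows that the lower bound is sharp. The proof works for every real $p>0$, which confirms their conjecture on non-integer moments. We also give a short proof of their second theorem, on the existence of convex maximizers.

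## 1. Introduction

Let $d\ge2$ and let $B$ be Brownian motion in $\mathbb R^d$, with generator $\frac12\Delta$. For a domain $D$ and $p>0$, put

$$\tau_D=\inf\{t\ge0:B_t\notin D\},\qquad \lambda(D)=\inf\Big\{\int|\nabla f|^2:\ f\in C_c^\infty(D),\ \int f^2=1\Big\},$$

$$S_p(D)=\sup_{x\in D}\mathbb E_x[\tau_D^p],\qquad G_p(D)=\lambda(D)^pS_p(D).$$

The functional $G_p$ is invariant under isometries and dilations. Let $M_{p,d}$ and $m_{p,d}$ be its supremum and infimum over all domains $D\subset\mathbb R^d$ with $\lambda(D)>0$.

**Theorem 1.** *For every real $p>0$:*

(a) $\displaystyle\lim_{d\to\infty}M_{p,d}/d^p=4^{-p}$;

(b) $m_{p,d}=2^p\,\Gamma(p+1)$ *for every $d\ge2$.*

Let $\mathcal C$ be the class of bounded convex domains in $\mathbb R^d$. Let $\mathcal{SC}$ consist of those invariant under each reflection $x_i\mapsto-x_i$.

**Theorem 2.** *For every $p>0$ and $d\ge2$, the functional $G_p$ has a maximizer in $\mathcal C$ and a maximizer in $\mathcal{SC}$.*

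### Previous results

For $p=1$, the bound $G_1\ge2$ is classical. Upper bounds were obtained by Bañuelos and Carroll [2] for simply connected planar domains, and by van den Berg and Carroll [5] in general. Vogt [12] proved the asymptotically sharp bound

$$M_{1,d}\le \tfrac d4+c\sqrt d+2,\qquad c=\tfrac12\sqrt{5(1+\tfrac14\log2)}\approx1.21.$$

Van den Berg [4] and Henrot, Lucardesi and Philippin [9] proved independently that $m_{1,d}=2$.

The main theorem of Bañuelos, Mariano and Wang [3, Theorem 1.1] consists of (a) for $p\ge1$, the inequality $\ge$ in (b) for $p>0$, and equality in (b) for integer $p$. Equality for all $p\ge1$ is their Conjecture 4.2. Theorem 2 is [3, Theorem 1.3]; the case $p=1$ in $\mathcal C$ appears in [9]. Two-sided bounds for $G_p$ have since been extended to metric measure spaces [10, 6].

### What is new

The main contribution is the proof. It uses no result from the papers above, not even for $p=1$.

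* **The upper bound.** The proof in [3, 12] passes from a weighted $L^2\to L^2$ estimate to a weighted $L^2\to L^\infty$ estimate, and then to an $L^\infty\to L^\infty$ estimate. It must track constants that are exponential in $d$, tune four parameters, and estimate complete and incomplete gamma functions. We keep only the $L^2$ step, which is a one-line computation. The Markov property at one random time and Minkowski's inequality replace the rest.

* **Sharpness of the lower bound.** The proof in [3] imports the case $p=1$. That case rests either on eigenfunction and capacity estimates for a mixed boundary problem [4], or on homogenization [9]. We borrow the idea of a perforated domain from those papers. By perforating all of $\mathbb R^d$, we can read off the result from the same $L^2$ estimate.

* **Maximizers.** We need neither intrinsic ultracontractivity nor boundary decay estimates, both of which are used in [3].

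The proof also gives (a) for $0<p<1$ and (b) for non-integer $p$, which I have not found in the literature. It yields the explicit bound (3) below. For $p=1$ that bound has second-order term $\sqrt{2d}$, so it does not improve Vogt's constant $c$.

### Conventions

When $D$ is fixed, we write $\tau=\tau_D$, $\lambda=\lambda(D)$ and

$$u_t(x)=\mathbb P_x(\tau>t),\qquad\text{so that}\qquad \mathbb E_x[\tau^p]=\int_0^\infty pt^{p-1}u_t(x)\,dt.$$

The function $u_t$ vanishes outside $D$. Besides the Markov property and the spectral theorem, we use two textbook facts (see [7]).

* The killed semigroup $P_tf(x)=\mathbb E_x[f(B_t);\tau>t]$ has a symmetric nonnegative kernel and equals $e^{t\Delta_D/2}$ on $L^2(D)$, where $\Delta_D$ is the Dirichlet Laplacian.
* Brownian motion in dimension $d\ge2$ does not hit points.

## 2. The energy estimate

For $a>0$, let $w_a$ be the probability density on $\mathbb R^d$ proportional to $e^{-2a|y|}$. The following is the standard Davies–Gaffney computation [8], with the weight used by Vogt [12].

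**Lemma.** *For every domain $D$, every $a>0$ and every $t\ge0$,*

$$\int u_t\,w_a\le e^{-(\lambda-a^2)t/2}.\tag{1}$$

*Proof.* The function $\phi=\sqrt{w_a}$ is bounded and Lipschitz, with $|\nabla\phi|=a\phi$ almost everywhere. Let $v_t=P_t\mathbf 1_{D\cap\{|y|<R\}}$. For $t>0$ we have $\partial_tv_t=\frac12\Delta_Dv_t$, and the functions $v_t$, $v_t\phi$, $v_t\phi^2$ lie in $H_0^1(D)$. Hence

$$\frac d{dt}\int v_t^2\phi^2=-\int\nabla v_t\cdot\nabla(v_t\phi^2)=-\int|\nabla(v_t\phi)|^2+\int v_t^2|\nabla\phi|^2\le-(\lambda-a^2)\int v_t^2\phi^2 .$$

Since $\int v_0^2\phi^2\le1$, we get $\big(\int v_tw_a\big)^2\le\int v_t^2w_a\le e^{-(\lambda-a^2)t}$. Finally, $v_t\uparrow u_t$ as $R\to\infty$. ∎

## 3. Proof of Theorem 1(a)

### The upper bound

Let $0<a^2<\lambda$. By translating $D$, we may take the starting point to be $0$. Let $T$ be independent of $B$ and gamma distributed, with density proportional to $s^{(d-1)/2}e^{-2a^2s}$. The density of $B_T$ at $y$ is proportional to

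$$\int_0^\infty s^{-d/2}e^{-|y|^2/(2s)}\;s^{(d-1)/2}e^{-2a^2s}\,ds=\sqrt{\frac{\pi}{2a^2}}\;e^{-2a|y|}.$$

This is the classical subordination integral $\int_0^\infty s^{-1/2}e^{-\alpha s-\beta/s}ds=\sqrt{\pi/\alpha}\,e^{-2\sqrt{\alpha\beta}}$; see [11, Chapter I]. Thus $B_T$ has density exactly $w_a$.

If $\tau>T+t$, the path stays in $D$ during $[T,T+t]$. The Markov property and (1) therefore give

$$\mathbb P_0(\tau-T>t)\le\mathbb E_0[u_t(B_T)]\le e^{-(\lambda-a^2)t/2}\qquad(t\ge0).\tag{2}$$

Let $n=\lceil p\rceil$. The gamma moments, (2), and the arithmetic–geometric mean inequality give

$$\mathbb E[T^n]=\frac{(d+1)(d+3)\cdots(d+2n-1)}{(4a^2)^n}\le\Big(\frac{d+n}{4a^2}\Big)^n,$$

$$\mathbb E_0[(\tau-T)_+^n]\le\frac{2^n\,n!}{(\lambda-a^2)^n}\le\Big(\frac{n+1}{\lambda-a^2}\Big)^n.$$

Since $\tau\le T+(\tau-T)_+$, Minkowski's inequality yields

$$\|\tau\|_{L^p(\mathbb P_0)}\le\|\tau\|_{L^n(\mathbb P_0)}\le\frac{d+n}{4a^2}+\frac{n+1}{\lambda-a^2}.$$

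Minimizing over $a^2\in(0,\lambda)$, we obtain

$$M_{p,d}\le\Big(\tfrac12\sqrt{d+n}+\sqrt{n+1}\Big)^{2p},\qquad n=\lceil p\rceil.\tag{3}$$

In particular, $\limsup_{d\to\infty}M_{p,d}/d^p\le4^{-p}$.

### The matching example

As in [3, 12], let $D$ be the unit ball. Since $|B_t|^2-d\cdot t$ is a martingale, $\mathbb E_0[\tau]=1/d$. For $f\in C_c^\infty(D)$,

$$d\int f^2=-2\int f\;x\cdot\nabla f\le2\|f\|_2\|\nabla f\|_2,$$

so $\lambda\ge d^2/4$. Hence $X=4\lambda\tau/d$ satisfies

$$\mathbb E_0[X]\ge1,\qquad M_{p,d}\ge(d/4)^p\,\mathbb E_0[X^p].$$

If $p\ge1$, Jensen's inequality gives $\mathbb E_0[X^p]\ge1$, and (a) follows.

If $p<1$, use (3) with exponent $2$ to get $\mathbb E_0[(X-1)^2]\le\mathbb E_0[X^2]-1\to0$ as $d\to\infty$. Since $|X^p-1|\le|X-1|$, we have $\mathbb E_0[X^p]\to1$, and (a) follows again. ∎

## 4. Proof of Theorem 1(b)

### The lower bound

This is the usual Schur test. Let $f\in C_c^\infty(D)$ with $\int f^2=1$, and put $q=\int|\nabla f|^2$. Then

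$$e^{-qt/2}\le\langle f,P_tf\rangle\le\int f^2u_t.\tag{4}$$

The first inequality is Jensen's inequality for the spectral measure of $f$ with respect to $-\Delta_D$, a probability measure with mean $q$. The second follows from $f(x)f(y)\le\frac12\big(f(x)^2+f(y)^2\big)$ and the symmetry of the kernel.

Multiplying (4) by $pt^{p-1}$ and integrating in $t$ gives $(2/q)^p\,\Gamma(p+1)\le S_p(D)$. Letting $q\to\lambda$, we obtain $G_p(D)\ge2^p\Gamma(p+1)$.

### Sharpness

For $0<r<\frac12$, consider the domain

$$D_r=\{x\in\mathbb R^d:\operatorname{dist}(x,\mathbb Z^d)>r\},\qquad\lambda_r=\lambda(D_r).$$

The probability $\mathbb P_x(B_1\notin D_r)$ has a positive lower bound independent of $x$. So $\sup u_1<1$, and (4) with $t=1$ shows that $\lambda_r>0$. Brownian motion started at $(\frac12,\dots,\frac12)$ never hits $\mathbb Z^d$, so $\tau_{D_r}\uparrow\infty$ almost surely as $r\downarrow0$. Thus $S_1(D_r)\to\infty$, and (3) forces $\lambda_r\to0$.

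The function $u_t$ is $\mathbb Z^d$-periodic. On each translate of the cube $Q=[0,1)^d$, the weight $w_a$ is at least $e^{-2a\sqrt d}$ times its mean over that cube. Hence $\int u_tw_a\ge e^{-2a\sqrt d}\int_Qu_t$. Letting $a\to0$ in (1) gives

$$\int_Qu_t\le e^{-\lambda_rt/2}.$$

Fix $s>0$. Under $\mathbb P_x$, the position $B_s$ modulo $\mathbb Z^d$ has density

$$\sum_{k\in\mathbb Z^d}e^{-2\pi^2s|k|^2}e^{2\pi ik\cdot(y-x)}\le\kappa_s:=\sum_{k\in\mathbb Z^d}e^{-2\pi^2s|k|^2},$$

and $\kappa_s\downarrow1$ as $s\to\infty$. For $t\ge s$, the Markov property now gives

$$u_t(x)\le\mathbb E_x[u_{t-s}(B_s)]\le\kappa_s\int_Qu_{t-s}\le\kappa_se^{\lambda_rs/2}\,e^{-\lambda_rt/2}.$$

The final bound also holds for $t<s$, since it then exceeds $1$. Integrating against $pt^{p-1}\,dt$, we find

$$G_p(D_r)\le\kappa_se^{\lambda_rs/2}\;2^p\Gamma(p+1).$$

Let $r\to0$ and then $s\to\infty$. This completes the proof of Theorem 1. ∎

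**Remark.** If domains $D_n$ increase to $D$, every compact subset of $D$ lies in some $D_n$. Applying this to supports of test functions and to Brownian paths gives

$$\lambda(D_n)\downarrow\lambda(D),\qquad S_p(D_n)\uparrow S_p(D).\tag{5}$$

So $m_{p,d}$ and $M_{p,d}$ are unchanged if only bounded domains are allowed.

## 5. Proof of Theorem 2

Let $\mathcal K$ be $\mathcal C$ or $\mathcal{SC}$, and let $\mu=\sup_{\mathcal K}G_p$. By (3), $0<\mu<\infty$. Define the larger class $\mathcal K^*$ by replacing the condition "bounded" with "$\lambda>0$". Intersecting with large balls centered at $0$ and using (5), we see that $G_p\le\mu$ on $\mathcal K^*$. We find a maximizer in $\mathcal K^*$ and then show that it is bounded.

**Step 1: normalization.** There are $D_n\in\mathcal K$ with

$$\lambda(D_n)=1,\qquad0\in D_n,\qquad\mathbb E_0[\tau_{D_n}^p]\to\mu.$$

For $\mathcal C$, dilate and translate a maximizing sequence.

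For $\mathcal{SC}$, dilation suffices because $u_t(x)\le u_t(0)$. This follows from Anderson's inequality [1], which states that $\mathbb P(Z+z\in A)\le\mathbb P(Z\in A)$ for a centered Gaussian vector $Z$, a convex set $A=-A$, and any vector $z$. Apply it to $B$ sampled on successively finer dyadic grids in $[0,t]$. It shows that the probability of staying in $\theta\overline{D_n}$ during $[0,t]$ is largest when starting from $0$. Then let $\theta\uparrow1$.

By (3) with exponent $2p$, the variables $\tau_{D_n}^p$ are uniformly integrable under $\mathbb P_0$.

**Step 2: a maximizer in $\mathcal K^*$.** By convexity, $D_n$ lies in a half-space whose boundary is at distance $r_n=\operatorname{dist}(0,\partial D_n)$ from $0$. If $r_n\to0$ along a subsequence, then $\tau_{D_n}\to0$ in probability along it, which would give $\mu=0$. Hence $\inf r_n>0$.

The gauges $g_n(x)=\inf\{s>0:x\in sD_n\}$ are sublinear and $1/r_n$-Lipschitz. After passing to a subsequence, they converge locally uniformly to a sublinear function $g\ge0$. The set $D=\{g<1\}$ is a convex domain, and it is symmetric if the $D_n$ are. Every compact subset of $D$ lies in $D_n$ for large $n$. So $\lambda(D)\ge1$ and $D\in\mathcal K^*$.

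Let $\theta>1$. The time $\tau_{\theta D}$ is finite almost surely by (3), and at that time $g(B)=\theta$. Hence, almost surely, $\tau_{D_n}\le\tau_{\theta D}$ for all large $n$. Uniform integrability and scaling give

$$\mu\le\mathbb E_0[\tau_{\theta D}^p]=\theta^{2p}\,\mathbb E_0[\tau_D^p].$$

Letting $\theta\downarrow1$ gives $S_p(D)\ge\mu$. Since $G_p(D)\le\mu$, we conclude that $\lambda(D)=1$ and $S_p(D)=\mu$.

**Step 3: $D$ is bounded.** Suppose it is not. Then $g(e)=0$ for some unit vector $e$. In the symmetric case we may take $e$ to be a coordinate vector, because $\{g=0\}$ is a convex cone invariant under all sign changes. After a rotation, or a permutation of coordinates in the symmetric case, $e$ is the last coordinate vector.

Since $g(x+te)\le g(x)$ for $t\ge0$, the translates $D-ne$ increase to a cylinder $\Omega\times\mathbb R$, where $\Omega\subset\mathbb R^{d-1}$ is the projection of $D$. By (5), $\lambda(\Omega\times\mathbb R)=1$ and $S_p(\Omega\times\mathbb R)=\mu$.

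Now truncate the cylinder. The domain $\Omega_L=\Omega\times(-L,L)$ belongs to $\mathcal K^*$, and separation of variables gives

$$\lambda(\Omega_L)=1+\frac{\pi^2}{4L^2}.$$

Starting from $(x,0)$, its exit time has the law of $\min(\tau_\Omega,L^2\sigma)$. Here $\sigma$ is the exit time from $(-1,1)$ of an independent linear Brownian motion $W$ started at $0$. Pointwise,

$$\tau_\Omega^p-\min(\tau_\Omega,L^2\sigma)^p\le\tau_\Omega^p\,\mathbf 1_{\{\tau_\Omega>L^2\sigma\}}\le L^{-4}\,\tau_\Omega^{p+2}\,\sigma^{-2}.$$

By scaling, $\mathbb E[\sigma^{-2}]=\mathbb E[\max_{s\le1}|W_s|^4]<\infty$. By (3) applied to $\Omega\times\mathbb R$, we have $\sup_x\mathbb E_x[\tau_\Omega^{p+2}]<\infty$. So $S_p(\Omega_L)\ge\mu-CL^{-4}$ with $C$ independent of $L$. For large $L$,

$$G_p(\Omega_L)\ge\Big(1+\frac{\pi^2}{4L^2}\Big)^p\big(\mu-CL^{-4}\big)>\mu.$$

This contradicts $G_p\le\mu$ on $\mathcal K^*$. Hence $D\in\mathcal K$, and $G_p(D)=\mu$. ∎
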